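\documentclass[12pt]{article}
\usepackage{times}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\comp}{\mathbb{C}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\Id}{{\rm{Id}}}
\newcommand{\Hilb}{{\rm{Hilb}}}
\newcommand{\Ban}{{\rm{Ban}}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\scal}[2]{\langle #1, #2 \rangle}

\title{\vspace*{-1cm} Products of coherent states \\ and norms on the section ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace*{-1.2cm}

\noindent
\textbf{Abstract.}
We give a short proof of a theorem of Finski: for a positive line bundle over a projective manifold, multiplication of holomorphic sections is, after normalization and modulo its kernel, an approximate isometry for the $L^1$, $L^2$ and $L^{\infty}$-norms.

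More precisely, we derive the three statements from one estimate, saying that a product of two coherent states is $L^1$-close to a multiple of a third one. The only global input is H\"ormander's $L^2$-estimate; no extension theorem and no asymptotics of the Bergman kernel are assumed. The error terms are the original ones, uniform in both degrees, and the constant $4^n$ in the $L^1$-statement improves to $2^n$.

\tableofcontents

\section{Introduction}\label{sect_intro}

A Hermitian metric on an ample line bundle defines several norms on each graded piece of the section ring. Finski \cite{FinRing} showed that these norms are compatible with multiplication in a very precise sense. The purpose of this article is to prove his theorem by elementary means.

Let $X$ be a connected complex projective manifold of dimension $n$, and let $L$ be a holomorphic line bundle on $X$ with a smooth Hermitian metric $h^L$, such that $\omega := c_1(L, h^L) = \frac{\sqrt{-1}}{2\pi} R^L$ is positive. We write $\| \cdot \|_q$ for the $L^q$-norm of a section of $L^k$, computed with $h^L$ and $dv := \omega^n / n!$. For $q = 1, 2, \infty$, its restriction to $H_k := H^0(X, L^k)$ is denoted by $\Ban^1_k$, $\Hilb_k$, $\Ban^{\infty}_k$ respectively. The object of study is the map
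\begin{equation}\label{eq_mult}
	M = M_{k, l} : H_k \otimes H_l \to H_{k + l}, \qquad f \otimes g \mapsto f g.
\end{equation}

Given norms $N_1$, $N_2$ on two finite-dimensional spaces, the \textit{projective} and \textit{injective} norms of a tensor $h$ are
\begin{equation}
\begin{aligned}
	(N_1 \otimes_{\pi} N_2)(h) &:= \inf \Big\{ \sum N_1(f_i) N_2(g_i) \, : \, h = \sum f_i \otimes g_i \Big\},
	\\
	(N_1 \otimes_{\epsilon} N_2)(h) &:= \sup \Big\{ |(\phi_1 \otimes \phi_2)(h)| \, : \, N_1^*(\phi_1) \leq 1, \ N_2^*(\phi_2) \leq 1 \Big\},
\end{aligned}
\end{equation}
where $N_i^*$ are the dual norms. If $N_1$, $N_2$ are Hermitian, $N_1 \otimes N_2$ stands for the Hermitian tensor norm. When $M$ is onto, a norm $N$ on $H_k \otimes H_l$ defines the \textit{quotient norm} $[N](f) := \inf \{ N(h) : Mh = f \}$ on $H_{k + l}$.

\begin{thm}[{cf. \cite[Theorem 1.1]{FinRing}}]\label{thm_main}
	There exist $C > 0$ and $p_1 \in \nat$ with the following property. For all $k, l \geq p_1$, the map $M_{k, l}$ is onto and, with $\delta := C (\frac{1}{k} + \frac{1}{l})$, we have on $H_{k + l} \setminus \{ 0 \}$
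	\begin{align}
		1 - \delta
		&\leq \frac{[\Hilb_k \otimes \Hilb_l]}{\Hilb_{k + l}} \cdot \Big( \frac{k l}{k + l} \Big)^{\frac{n}{2}}
		\leq 1 + \delta,
		\label{eq_main2}
		\\
		\frac{1 - \delta}{2^n}
		&\leq \frac{[\Ban^1_k \otimes_{\pi} \Ban^1_l]}{\Ban^1_{k + l}} \cdot \Big( \frac{k l}{k + l} \Big)^{n} \cdot \frac{1}{2^n}
		\leq 2^n (1 + \delta),
		\label{eq_main1}
		\\
		1 - \delta
		&\leq \frac{[\Ban^{\infty}_k \otimes_{\epsilon} \Ban^{\infty}_l]}{\Ban^{\infty}_{k + l}}
		\leq 1 + \delta.
		\label{eq_maininf}
	\end{align}
\end{thm}

\begin{rem}
	a) This contains all of \cite[Theorem 1.1]{FinRing}, where the outer constants in (\ref{eq_main1}) are $4^{\pm n}$ rather than $2^{\pm n}$. No relation between $k$ and $l$ is required.

	b) The second part of \cite{FinRing} and the sequel \cite{FinSub} characterize the graded norms coming from continuous plurisubharmonic metrics, up to subexponential factors. We do not revisit those results.
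\end{rem}

We now describe the argument and compare it with earlier work.

In \cite[\S 3]{FinRing}, the map $M$ is viewed as the restriction from $X \times X$ to the diagonal, and is studied by the methods of the semiclassical Ohsawa--Takegoshi theorem \cite{FinOT}, \cite{FinToepl}, \cite{FinJets}. That proof starts from the off-diagonal expansion of Dai--Liu--Ma \cite{DLM} and the exponential estimate of Ma--Marinescu \cite{MM}. Using rules for composing and inverting operators with exponentially decaying kernels, it finds the Schwartz kernel of the $L^2$-optimal right inverse of $M$, and compares it in Fermi coordinates with a model extension operator. A duality theorem between $\Ban^1_k$ and $\Ban^{\infty}_k$ then gives access to the projective norm.

None of these steps is needed below. We work with the coherent states $s_{k, y} \in H_k$, that is, the sections representing evaluation at the points $y \in X$, cf. Rawnsley \cite{Raw}. Every $f \in H_{k + l}$ is a superposition of the states $s_{k + l, y}$. Replacing each of them by $s_{k, y} \otimes s_{l, y}$ produces a tensor $Tf$, whose projective norm is bounded by the triangle inequality. The key point, Theorem \ref{thm_prod}, is that
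\begin{equation}\label{eq_idea}
	s_{k, x_1} \cdot s_{l, x_2} \approx \lambda \cdot s_{k + l, b} \quad \text{in } L^1, \qquad \text{for some } b \in X, \ |\lambda| \leq 1.
\end{equation}
For $x_1 = x_2$, it gives $MT \approx \Id$. For general $x_1, x_2$, it shows that each value of $Tf$ is approximately a value of $f$ multiplied by $\overline{\lambda}$, which accounts for the constant $1$ in (\ref{eq_maininf}). To prove (\ref{eq_idea}), we replace coherent states by powers of local holomorphic frames. Then only the absolute values of the two sides have to be compared, since the Borel--Carath\'eodory inequality takes care of the phases.

Several ingredients are borrowed. Up to a constant, $MT$ is the multiplicative defect $MM^*$ of \cite[\S 3.3]{FinRing}, and the idea of showing that it is almost scalar and inverting it is Finski's. The flat case of (\ref{eq_idea}) is an identity between Gaussians, which is also used in \cite[\S 3.4]{FinRing}. Factoring a function by factoring reproducing kernels is a classical device for Bergman and Fock spaces, see Coifman--Rochberg \cite{CR} and Janson--Peetre--Rochberg \cite{JPR}. Finally, Lemma \ref{lem_approx} is a weak form of the known asymptotics of the Bergman kernel. We prove it in full, by combining a local reproducing formula with H\"ormander's estimate, in the manner of Tian \cite{Tian} and Berman--Berndtsson--Sj\"ostrand \cite{BBS}, and absorbing the error in the spirit of Kerzman--Stein \cite{KS}.

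The plan is the following. In Section \ref{sect_dec}, we reduce Theorem \ref{thm_main} to two statements about coherent states. They are proved in Sections \ref{sect_frames} and \ref{sect_prod}.

\medskip
\textbf{Notation}.
The $L^2$-product $\scal{\cdot}{\cdot}$ is linear in the first variable, $B_k$ is the orthogonal projection onto $H_k$, $d$ is the Riemannian distance of $\omega$, and $dv_0$ is the Lebesgue measure on $\comp^n$. The constants $C, c > 0$, and those implied by $O(\cdot)$, depend only on $(X, L, h^L)$ and may change from line to line. As Theorem \ref{thm_main} is symmetric in $k$ and $l$, \textit{we always assume that $k \leq l$ and that $k$ is large enough}. We put
\begin{equation}
	m := k + l, \qquad \kappa := (k l / m)^n,
\end{equation}
so that $l \leq m \leq 2l$.

\section{Coherent states and multiplication of sections}

This section contains the whole proof. We first explain how the theorem follows from estimates on coherent states, and establish the estimates afterwards.

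\subsection{Decomposition along coherent states, a proof of Theorem \ref{thm_main}}\label{sect_dec}

Our aim here is to write down an approximate right inverse of $M$ and to bound its three norms.

Choose a unit vector $\xi_y \in L_y$ for each $y \in X$. For a section $u$ of $L^k$, define $u[y] \in \comp$ by $u(y) = u[y] \, \xi_y^k$. The \textit{coherent state} $s_{k, y} \in H_k$ is determined by
\begin{equation}\label{eq_coh}
	k^n \scal{f}{s_{k, y}} = f[y], \qquad f \in H_k.
\end{equation}
In an orthonormal basis $(f_i)$ of $H_k$, we have $s_{k, y} = k^{-n} \sum \overline{f_i[y]} f_i$. Therefore, for $x, y \in X$ and any $L^2$-section $u$,
\begin{equation}\label{eq_repr}
	s_{k, y}[x] = \overline{s_{k, x}[y]},
	\qquad
	B_k u = k^n \int_X u[y] \, s_{k, y} \, dv(y).
\end{equation}
The integrands here and below do not depend on the choice of $\xi_y$, so this choice need not be regular in $y$.

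The following two statements are proved in Sections \ref{sect_prod} and \ref{sect_frames} respectively.

\begin{thm}\label{thm_prod}
	For any $x_1, x_2 \in X$, there are $b \in X$ and $\lambda \in \comp$, $|\lambda| \leq 1$, such that
	\begin{equation}\label{eq_prod}
		\| s_{k, x_1} s_{l, x_2} - \lambda s_{m, b} \|_1 \leq C k^{-1} m^{-n}.
	\end{equation}
	If $x_1 = x_2$, one can take $b = x_1$ and $\lambda = 1$.
\end{thm}

\begin{prop}\label{prop_size}
	For any $y \in X$ and $f \in H_k$, we have
	\begin{equation}\label{eq_size}
		\| s_{k, y} \|_1 \leq \Big( 1 + \frac{C}{k} \Big) \Big( \frac{2}{k} \Big)^n,
		\qquad
		\| f \|_{\infty} \leq \Big( 1 + \frac{C}{k} \Big) \Big( \frac{k}{2} \Big)^n \| f \|_1.
	\end{equation}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm_main}]
	Define $T : H_m \to H_k \otimes H_l$ and $E : H_m \to H_m$ by
	\begin{equation}\label{eq_T}
		T f := m^n \int_X f[y] \, s_{k, y} \otimes s_{l, y} \, dv(y), \qquad E := MT - \Id.
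	\end{equation}
	By (\ref{eq_coh}), $\scal{g_1 \otimes g_2}{Tf} = \kappa^{-1} \scal{g_1 g_2}{f}$. Thus $T = \kappa^{-1} M^*$, and $E$ is self-adjoint.

	For $h = \sum f_i \otimes g_i \in H_k \otimes H_l$, put $h[x_1, x_2] := \sum f_i[x_1] g_i[x_2]$, so that $(Mh)[x] = h[x, x]$. The first identity of (\ref{eq_repr}) gives $(Tf)[x_1, x_2] = m^n \scal{f}{s_{k, x_1} s_{l, x_2}}$. Hence, with $b$ and $\lambda$ from Theorem \ref{thm_prod},
	\begin{equation}\label{eq_values}
		\big| (Tf)[x_1, x_2] - \overline{\lambda} f[b] \big| \leq \frac{C}{k} \| f \|_{\infty}.
	\end{equation}

	We claim that
	\begin{equation}\label{eq_E}
		\| E f \|_q \leq \frac{C}{k} \| f \|_q, \qquad q = 1, 2, \infty.
	\end{equation}
	For $q = \infty$, this is (\ref{eq_values}) with $x_1 = x_2$. For $q = 1$, it follows from Theorem \ref{thm_prod}, because $Ef = m^n \int_X f[y] (s_{k, y} s_{l, y} - s_{m, y}) \, dv(y)$ by (\ref{eq_repr}). Either case bounds the moduli of the eigenvalues of $E$ by $C / k$, and this gives the case $q = 2$, since $E$ is self-adjoint.

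	So $\Id + E$ is invertible, and $T (\Id + E)^{-1}$ is a right inverse of $M$. In particular, $M$ is onto. Endow $H_m$ with $\| \cdot \|_q$ and $H_k \otimes H_l$ with any norm $N$. In terms of the corresponding operator norms, (\ref{eq_E}) yields
	\begin{equation}\label{eq_sandwich}
		\| M \|^{-1} \cdot \| f \|_q \leq [N](f) \leq \Big( 1 + \frac{C}{k} \Big) \| T \| \cdot \| f \|_q.
	\end{equation}
	It remains to bound $\| M \|$ and $\| T \|$ in the three cases.

	\textit{The case $q = 2$, $N = \Hilb_k \otimes \Hilb_l$.}
	We have $M M^* = \kappa (\Id + E)$ and $T^* T = \kappa^{-1} (\Id + E)$. Hence $\| M \| \leq (1 + C/k) \kappa^{1/2}$ and $\| T \| \leq (1 + C/k) \kappa^{-1/2}$, which proves (\ref{eq_main2}).

	\textit{The case $q = 1$, $N = \Ban^1_k \otimes_{\pi} \Ban^1_l$.}
	From $\| g_1 g_2 \|_1 \leq \| g_1 \|_{\infty} \| g_2 \|_1$, the second bound of (\ref{eq_size}) and $m \leq 2l$, we get $\| M \| \leq (1 + C/k) (k/2)^n \leq (1 + C/k) \kappa$. The triangle inequality in (\ref{eq_T}) and the first bound of (\ref{eq_size}) give
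	\begin{equation}
		\| T \| \leq m^n \sup_{y \in X} \| s_{k, y} \|_1 \| s_{l, y} \|_1 \leq \Big( 1 + \frac{C}{k} \Big) 4^n \kappa^{-1}.
	\end{equation}
	This proves (\ref{eq_main1}).

	\textit{The case $q = \infty$, $N = \Ban^{\infty}_k \otimes_{\epsilon} \Ban^{\infty}_l$.}
	Here $N(h) = \sup_{x_1, x_2} |h[x_1, x_2]|$. Indeed, the evaluations $f \mapsto f[x]$ have norm at most $1$, while for any functionals $\phi_1$, $\phi_2$ of norm at most $1$ and $h = \sum f_i \otimes g_i$,
	\begin{equation}
		\Big| \sum \phi_1(f_i) \phi_2(g_i) \Big|
		\leq \sup_{x_1} \Big| \sum f_i[x_1] \phi_2(g_i) \Big|
		\leq \sup_{x_1, x_2} \Big| \sum f_i[x_1] g_i[x_2] \Big|.
	\end{equation}
	Therefore $\| M \| \leq 1$, and $\| T \| \leq 1 + C/k$ by (\ref{eq_values}). This proves (\ref{eq_maininf}).
\end{proof}

\subsection{Coherent states and normal frames, a proof of Proposition \ref{prop_size}}\label{sect_frames}

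Here we show that $s_{k, y}$ is close to the $k$-th power of a local frame of $L$ which does not depend on $k$. We use H\"ormander's estimate in the following standard form, see \cite[Chapter VIII, \S 6]{Dem}, applied to $L^k \otimes K_X^{-1}$: for large $k$ and every smooth section $u$ of $L^k$,
\begin{equation}\label{eq_horm}
	\| u - B_k u \|_2 \leq C \| \dbar u \|_2.
\end{equation}

We also need the usual K\"ahler normal coordinates. There is $r > 0$, such that every $y \in X$ is the center of a holomorphic chart $U_y = \{ |z| < r \}$, carrying a holomorphic frame $e_y$ of $L$ with $e_y(y) = \xi_y$ and
\begin{equation}\label{eq_normal}
\begin{gathered}
	|e_y|^2 = \exp( - \pi |z|^2 - \psi_y ), \qquad \psi_y = O(|z|^4),
	\\
	dv = \big( 1 + O(|z|^2) \big) dv_0, \qquad d(z, z') = \big( 1 + O(|z|^2 + |z'|^2) \big) |z - z'|.
\end{gathered}
\end{equation}
To recall why, take a chart and a frame $e$ from a fixed finite atlas, and expand $- \log |e|^2$ at $y$. After an affine change of coordinates, the terms of degree at most $3$ are $\pi |z|^2 + 2 \pi \Re \sum q_j(z) \overline{z}_j + 2 \Re P(z)$, where $q_j$, $P$ are holomorphic polynomials and the $q_j$ are homogeneous quadratic. Pass to the coordinates $z_j + q_j(z)$ and to a unimodular multiple of the frame $\exp(P) e$. All coefficients are bounded uniformly in $y$. So the first line of (\ref{eq_normal}) holds, and the metric tensor is Euclidean up to $O(|z|^2)$. This gives the second line, since for small $r$ both the segment and a minimizing geodesic from $z$ to $z'$ stay within $O(|z| + |z'|)$ of the origin.

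We take $r$ so small that, on $U_y$, we have $|\psi_y| \leq |z|^2 / 2$ and both factors $1 + O(\cdot)$ in (\ref{eq_normal}) lie in $[\frac{1}{2}, 2]$. Then $U_y$ contains all points at distance less than $r / 2$ from $y$. We extend $e_y$ by zero outside $U_y$, and obtain
\begin{equation}\label{eq_gauss}
	|e_y| \leq \exp(- |z|^2) \ \text{ on } U_y, \qquad |e_y| \leq \exp \big( - d(\cdot, y)^2 / 4 \big) \ \text{ on } X.
\end{equation}
Put $\rho := r / 16$ and $V_y := \{ |z| < \rho \} \subset U_y$. All integrals below are estimated through the following formulas, where $\alpha > 0$ and $j \in \nat$ are fixed:
\begin{equation}\label{eq_moments}
	\int_{\comp^n} e^{- \pi \alpha k |z|^2} dv_0 = (\alpha k)^{-n},
	\qquad
	\int_{\comp^n} |z|^{2j} e^{- \alpha k |z|^2} dv_0 = O(k^{-n-j}).
\end{equation}

\begin{lem}\label{lem_submean}
	If $g$ is a holomorphic section of $L^k$ over $V_y$, then
	\begin{equation}
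		|g(y)| \leq \Big( 1 + \frac{C}{k} \Big) \Big( \frac{k}{2} \Big)^n \int_{V_y} |g| \, dv.
	\end{equation}
\end{lem}
\begin{proof}
	By (\ref{eq_normal}), on $V_y$ the measure $|e_y|^k dv$ dominates
	\begin{equation}
		d\mu := \max \big\{ 0, 1 - C |z|^2 - C k |z|^4 \big\} \, e^{- \pi k |z|^2 / 2} dv_0.
	\end{equation}
	The measure $\mu$ is radial, and $\mu(V_y) \geq (1 - C/k) (2/k)^n$ by (\ref{eq_moments}). Write $g = G e_y^k$. As $|G|$ is subharmonic, $|G(0)| \, \mu(V_y) \leq \int_{V_y} |G| d\mu \leq \int_{V_y} |g| dv$.
\end{proof}

\begin{lem}\label{lem_approx}
	For any $y \in X$, we have
	\begin{equation}\label{eq_approx}
		\| s_{k, y} - e_y^k \|_1 \leq C k^{-n-1}, \qquad \| s_{k, y} - e_y^k \|_{\infty} \leq C k^{-1}.
	\end{equation}
\end{lem}
\begin{proof}
	Let $\gamma := k^n \int_{|z| < r} e^{- \pi k |z|^2} dv_0 = 1 + O(1/k)$, and consider the section
	\begin{equation}
		t_y := \gamma^{-1} \exp(k \psi_y) \frac{dv_0}{dv} \, e_y^k,
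	\end{equation}
	extended by zero outside $U_y$. If $f \in H_k$ equals $F e_y^k$ on $U_y$, the mean value property gives
	\begin{equation}
		\scal{f}{t_y} = \gamma^{-1} \int_{|z| < r} F(z) e^{- \pi k |z|^2} dv_0 = k^{-n} F(0) = k^{-n} f[y].
	\end{equation}
	In other words, $s_{k, y} = B_k t_y$. By (\ref{eq_normal}), (\ref{eq_gauss}) and $|\psi_y| \leq |z|^2 / 2$, we have $|t_y - e_y^k| \leq C (k^{-1} + |z|^2 + k |z|^4) e^{- k |z|^2 / 2}$, whence
	\begin{equation}\label{eq_t}
		\| t_y - e_y^k \|_1 \leq C k^{-n-1}.
	\end{equation}
	Next, fix a smooth function $\chi(z)$ with compact support in $\{ |z| < r \}$, equal to $1$ for $|z| \leq r/2$. By (\ref{eq_horm}) for $u = \chi e_y^k$, and by (\ref{eq_gauss}),
	\begin{equation}\label{eq_cutoff}
		\| B_k e_y^k - e_y^k \|_2 \leq \| (1 - \chi) e_y^k \|_2 + C \| \dbar \chi \cdot e_y^k \|_2 \leq C e^{-ck}.
	\end{equation}

	Put $S := \sup_{x \in X} \| s_{k, x} \|_1 < \infty$. By (\ref{eq_repr}), $\| B_k u \|_1 \leq k^n S \| u \|_1$ for every $L^2$-section $u$. Together with (\ref{eq_t}) and (\ref{eq_cutoff}), this gives
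	\begin{equation}\label{eq_boot}
		\| s_{k, y} - e_y^k \|_1 \leq \| B_k (t_y - e_y^k) \|_1 + \| B_k e_y^k - e_y^k \|_1 \leq \frac{C}{k} S + C e^{-ck}.
	\end{equation}
	Since $\| e_y^k \|_1 \leq C k^{-n}$, taking the supremum over $y$ we find $S \leq C k^{-n} + C S / k$. Hence $S \leq C k^{-n}$, and (\ref{eq_boot}) becomes the first bound of (\ref{eq_approx}).

	For the second bound, let $x \in X$. The points of $V_x$ are within $2 \rho$ of $x$. If $d(x, y) \leq 4 \rho$, then $V_x \subset U_y$, and we apply Lemma \ref{lem_submean} at $x$ to $s_{k, y} - e_y^k$. Otherwise, $|e_y^k| \leq e^{- k \rho^2}$ on $V_x$ by (\ref{eq_gauss}). Then $\int_{V_x} |s_{k, y}| dv \leq C k^{-n-1}$ by the first bound, and we apply Lemma \ref{lem_submean} at $x$ to $s_{k, y}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_size}]
	The second inequality follows from Lemma \ref{lem_submean}. For the first one, (\ref{eq_normal}) and $|\psi_y| \leq |z|^2 / 2$ give
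	\begin{equation}
		|e_y|^k dv \leq \Big( e^{- \pi k |z|^2 / 2} + C (|z|^2 + k |z|^4) e^{- k |z|^2} \Big) dv_0.
	\end{equation}
	So $\| e_y^k \|_1 \leq (2/k)^n + C k^{-n-1}$, and we conclude by Lemma \ref{lem_approx}.
\end{proof}

\subsection{Products of frames and the barycenter, a proof of Theorem \ref{thm_prod}}\label{sect_prod}

It remains to compare a product of two coherent states with a single one. We rely on the Borel--Carath\'eodory inequality \cite[\S 5.5]{Tit} in the following form: if $G$ is holomorphic near the disc $\{ |t| \leq 2 \} \subset \comp$ and $G(0)$ is real, then
\begin{equation}\label{eq_BC}
	|G(1)| \leq 5 \max_{|t| \leq 2} |\Re G(t)|.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm_prod}]
	By Lemma \ref{lem_approx}, Proposition \ref{prop_size} and $|e_{x_1}| \leq 1$,
	\begin{equation}
		\| s_{k, x_1} s_{l, x_2} - e_{x_1}^k e_{x_2}^l \|_1
		\leq \| s_{k, x_1} - e_{x_1}^k \|_{\infty} \| s_{l, x_2} \|_1 + \| s_{l, x_2} - e_{x_2}^l \|_1
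		\leq C k^{-1} l^{-n}.
	\end{equation}
	Also, $\| s_{m, b} - e_b^m \|_1 \leq C m^{-n-1}$ for all $b \in X$. Since $m \leq 2l$, it suffices to find $b \in X$ and $|\lambda| \leq 1$ with
	\begin{equation}\label{eq_goal}
		\| e_{x_1}^k e_{x_2}^l - \lambda e_b^m \|_1 \leq C k^{-1} l^{-n}.
	\end{equation}
	If $x_1 = x_2$, the left-hand side vanishes for $b = x_1$, $\lambda = 1$.

	If $x_1 \notin V_{x_2}$, then $d(x_1, x_2) \geq \rho / 2$, so $|e_{x_1}| |e_{x_2}| \leq e^{-c}$ on $X$ by (\ref{eq_gauss}). As $k \leq l$, we get $|e_{x_1}|^k |e_{x_2}|^l \leq e^{- c k / 2} |e_{x_2}|^{l / 2}$, and (\ref{eq_goal}) holds with $\lambda = 0$.

	Suppose now that $x_1 \in V_{x_2}$. We identify the points of $U_{x_2}$ with their coordinates, so that $x_2 = 0$ and $x_1 = a$, where $|a| < \rho$. Let $b := k a / m$ be the barycenter of these points with weights $l$ and $k$. Then $|b| \leq \rho / 2$, and
	\begin{equation}\label{eq_Q}
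		Q(z) := k |z - a|^2 + l |z|^2 = m |z - b|^2 + \frac{k l}{m} |a|^2.
	\end{equation}
	The complement of $V_{x_2}$ lies at distance at least $\rho / 4$ from both $0$ and $b$. By (\ref{eq_gauss}), it contributes $O(e^{-cl})$ to (\ref{eq_goal}) for any $|\lambda| \leq 1$. So we only have to estimate the integral over $V_{x_2}$.

	For $|w| < \rho$ and $|z| < 3 \rho$, we have $d(z, w) < r/2$, hence $z \in U_w$. Applying (\ref{eq_normal}) first in the chart $U_w$ and then in the chart $U_{x_2}$, we obtain
	\begin{equation}\label{eq_log}
		\log |e_w(z)| = - \frac{\pi}{2} d(z, w)^2 + O \big( d(z, w)^4 \big) = - \frac{\pi}{2} |z - w|^2 + O(|z|^4 + |w|^4).
	\end{equation}
	The function $e_a^k e_0^l / e_b^m$ is holomorphic and has no zeros on the ball $\{ |z| < 3 \rho \}$. Let $\lambda$ have the argument of its value at $0$, and the modulus
	\begin{equation}
		|\lambda| := \exp \Big( - \frac{\pi}{2} \cdot \frac{k l}{m} |a|^2 \Big) \leq 1.
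	\end{equation}
	On this ball, we can then write
	\begin{equation}
		e_a^k e_0^l = \exp(R) \cdot \lambda e_b^m,
	\end{equation}
	with $R$ holomorphic and $R(0)$ real. We compute $\Re R$ from (\ref{eq_log}) with $w = a, 0, b$. The quadratic terms cancel by (\ref{eq_Q}), and $m |b|^4 \leq k |a|^4$, so that
	\begin{equation}
		|\Re R(z)| \leq C (m |z|^4 + k |a|^4), \qquad |z| < 3 \rho.
	\end{equation}
	For $|z| < \rho$, the inequality (\ref{eq_BC}) for $G(t) := R(tz)$ shows that $|R(z)|$ obeys a bound of the same form. Moreover, $m |z|^2 \leq 2 Q$ and $k |a|^2 \leq 2 Q$ by (\ref{eq_Q}) and $m \leq 2l$. Thus
	\begin{equation}\label{eq_R}
		|R| \leq C Q^2 / k \quad \text{on } V_{x_2}.
	\end{equation}

	Finally, (\ref{eq_gauss}) gives $|e_w(z)| \leq \exp(- |z - w|^2 / 16)$. By the two expressions for $Q$, both $|e_a^k e_0^l|$ and $|\lambda e_b^m|$ are therefore at most $e^{- Q / 16}$. Since $|e^R - 1| \leq |R| \max \{ 1, |e^R| \}$, on $V_{x_2}$ we get
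	\begin{equation}
		|e_a^k e_0^l - \lambda e_b^m| \leq |R| \, e^{- Q / 16} \leq \frac{C}{k} e^{- Q / 32} \leq \frac{C}{k} e^{- l |z|^2 / 32}.
	\end{equation}
	Integration gives (\ref{eq_goal}). This completes the proof of Theorem \ref{thm_prod}, and hence of Theorem \ref{thm_main}.
\end{proof}

\end{document}
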